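\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Necessary and Sufficient Conditions for the Stability of Einstein Metrics Under the Ricci Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the closed Einstein manifolds of positive Ricci curvature that are locally stable under the Ricci iteration, assuming only that the linearised iteration does not have the eigenvalue $-1$. Infinitesimal Einstein deformations are allowed and need not be integrable. In the stable case the iteration itself converges, without modification by diffeomorphisms. We also prove the conjecture of Buttsworth and Hallgren that the Fubini--Study metric is unstable, and we construct a stable Einstein metric with a six-dimensional family of Einstein deformations.
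\end{abstract}

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n\ge 3$. A sequence of Riemannian metrics $g_1,g_2,\dots$ on $M$ is called a Ricci iteration if
\begin{equation}\label{RI}
\Ric(g_{i+1})=g_i\qquad\text{for all } i.
\end{equation}
Rubinstein \cite{Rub07,Rub08} proposed this recursion as a discrete counterpart of the Ricci flow. Its fixed points are the Einstein metrics with $\Ric(g)=g$. In the K\"ahler setting, Darvas and Rubinstein \cite{DR} proved convergence up to automorphisms to a K\"ahler--Einstein metric when there is one. Homogeneous iterations are treated in \cite{BPRZ,PR}.

Near a fixed point $g$, a single step of \eqref{RI} can be carried out using the work of Hamilton \cite{Ham} and DeTurck \cite{DeT} on prescribed Ricci curvature. The long-time behaviour was studied by Buttsworth and Hallgren \cite{BH}. Let $L$ be the Lichnerowicz Laplacian, with the sign that makes it bounded below. They showed that if $\ker L=\R g$, and $L$ has no other eigenvalue in $[-2,2]$ on divergence-free tensors, then every metric $H^{2n+2}$-close to $g$ can be rescaled to start an iteration which converges to $g$ up to diffeomorphisms. This is the criterion recorded in the survey \cite{SS}, and we know of no later one. It requires the linearised iteration $2L^{-1}$ to be a strict contraction. It therefore excludes every metric with infinitesimal Einstein deformations, and also the Fubini--Study metric, which is conjectured in \cite{BH} to be unstable. For the Ricci flow, such neutral directions were handled by Haslhofer and M\"uller \cite{HM} and by Kr\"oncke \cite{Kro15,Kro20}, using \L ojasiewicz--Simon inequalities for Perelman's entropies.

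Our aim is to replace the sufficient condition of \cite{BH} by a characterisation. Let $\lambda_1$ be the first positive eigenvalue of the Laplacian on functions, and suppose that $-2$ is not an eigenvalue of $L$. The round sphere is stable. Theorem \ref{main} says that any other $g$ is stable if and only if
\begin{itemize}
\item $L$ has no eigenvalue in $(-2,2)$ on transverse traceless tensors,
\item $\lambda_1>2$, and
\item the Einstein--Hilbert action, reduced to the space of infinitesimal Einstein deformations, has a local maximum at $g$.
\end{itemize}
In that case the initial metric need only be $C^{2,\alpha}$-close to $g$, and the sequence $g_i$ itself converges to an Einstein metric. If $L>-2$, as it is for K\"ahler--Einstein metrics and in nonnegative sectional curvature, the criterion becomes: $\lambda_1>2$, and $g$ locally maximises the Yamabe functional. These are exactly the hypotheses of Kr\"oncke's stability theorem for the flow \cite[Theorem 1.4]{Kro20}. In Theorem \ref{KE} we show that a class of K\"ahler--Einstein metrics with $\lambda_1=2$, which includes the Fubini--Study metric, is unstable even up to diffeomorphisms. This proves the conjecture of \cite{BH}.

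The main idea is to study the increments $g_{i+1}-g_i$ rather than the metrics. By the Bianchi identity the increments are already in an elliptic gauge, so no diffeomorphisms are needed. They also provide a correction that turns the Einstein--Hilbert action into a Lyapunov function. From there we follow Simon \cite{Sim}, in the discrete form familiar from descent methods \cite{AMA}. Two cases remain open. We do not decide stability when the first two conditions above hold and $-2$ is an eigenvalue of $L$. When $\lambda_1=2$ we always prove instability, but we prove instability up to diffeomorphisms only under additional hypotheses.

Section 2 fixes notation and constructs the reduced action. Section 3 contains the statement and proof of Theorem \ref{main}. Section 4 concerns K\"ahler--Einstein metrics with $\lambda_1=2$. Section 5 gives examples, including a stable metric to which the theorem of \cite{BH} does not apply.

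\section{Preliminaries and Notation}
Throughout, $\Ric(g)=g$ and, except in Subsection \ref{spheres}, $(M,g)$ is not a round sphere. Operators without a subscript refer to $g$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_{k,\alpha}$ for the H\"older norms, with $\alpha\in(0,1)$ fixed. The set of metrics $g'$ with $\|g'-g\|_{2,\alpha}<\epsilon$ is $B_\epsilon$. Constants $C$ do not depend on $\epsilon$ or on the index of an iteration.

Let $\Delta=\tr\nabla^2$, let $\Delta_H\ge0$ be the Hodge Laplacian, let $\delta^*$ be the symmetrised covariant derivative, and let $\delta$ be its adjoint. Put $Gh=h-\frac12(\tr h)g$ and $\beta=\delta G$. Our $L$ is $-\Delta_L$ in the notation of \cite{BH}, and we set $A=\frac12L$. The linearised Ricci operator at $g$ is $J=A-\delta^*\beta$. With $\TT=\ker\delta\cap\ker\tr$, we have
\begin{equation}\label{J}
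J|_{\TT}=A|_{\TT},\qquad J\delta^*=\delta^*,\qquad J(ug)=-\tfrac12(\Delta u)g-\tfrac{n-2}{2}\nabla^2u .
\end{equation}

The following facts can be found in \cite{Besse,SS}. By Obata's theorems, $\lambda_1>\frac{n}{n-1}$ and all conformal vector fields are Killing. The space of symmetric $2$-tensors is the direct sum of $\im\delta^*$ and
\[
Z=C^\infty(M)g\oplus\TT .
\]
The operator $L$ preserves $\TT$, and satisfies $L(ug)=-(\Delta u)g$ and $L\delta^*=\delta^*\Delta_H$. On co-closed $1$-forms $\Delta_H\ge2$, with equality only on $\ker\delta^*$. Thus, if $\lambda_1>2$, every eigentensor of $L$ with eigenvalue at most $2$ lies in $\R g\oplus\TT$. The space of infinitesimal Einstein deformations is $V=\ker(L-2)\cap\TT$.

For a metric $g'$ with scalar curvature $R_{g'}$, define
\[
E(g')=g'-\Ric(g'),\qquad \cS(g')=\int_M(R_{g'}-n+2)\,d\mu_{g'} .
\]
The Bianchi identity and the first variation formula read
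\begin{equation}\label{first}
\beta_{g'}E(g')=0,\qquad d\cS_{g'}(h)=\int_M\langle G_{g'}E(g'),h\rangle_{g'}\,d\mu_{g'} .
\end{equation}
For small $\xi=ug+h\in Z$, with $h\in\TT$, put $\sigma(\xi)=(1+u)(g+h)$. Our first lemma is a variant of Ebin's slice theorem \cite{Ebin}.

\begin{lem}\label{slice}
For small $\epsilon$ there is a map $\pi$ from $B_\epsilon$ to the $C^{2,\alpha}$ completion of $Z$ such that $g'$ is isometric to $\sigma(\pi(g'))$, and:

(i) For each $k\ge2$, $\|\pi(g')\|_{k,\alpha}\le C_k\|g'-g\|_{k,\alpha}$ when the right side is small. The map $\pi$ preserves smoothness, and near $g$ it is a $C^2$ map from $C^{k+3,\alpha}$ to $C^{k,\alpha}$.

(ii) The map $\pi$ commutes with the isometries of $g$. If two smooth metrics sufficiently close to $g$ are isometric, then their images under $\pi$ differ by an isometry of $g$.

(iii) We have $\pi\circ\sigma=\mathrm{id}$, and $d\pi_g$ is the projection onto $Z$ along $\im\delta^*$.
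\end{lem}
\begin{proof}
For a small vector field $X$ orthogonal to the space $\mathfrak k$ of Killing fields, let $\varphi_X(p)=\exp_pX$ and $\bar g=\varphi_X^*g$, and put
\[
\Theta(X,g')=\delta_{\bar g}\bigl(n\,g'/\tr_{\bar g}g'\bigr).
\]
This vanishes exactly when $g'=\varphi_X^*\sigma(\xi)$ for some $\xi\in Z$. As $g$ is smooth, $\Theta$ is a smooth map $C^{k+1,\alpha}\times C^{k,\alpha}\to C^{k-1,\alpha}$. Its $X$-derivative at $(0,g)$ is $-\delta$ applied to the trace-free part of $\cL_Xg$. This operator is elliptic and self-adjoint, with kernel $\mathfrak k$. The Implicit Function Theorem gives a unique small $X=X(g')$ for which $\Theta$ is dual to an element of $\mathfrak k$. Being a $\bar g$-divergence, $\Theta$ is also $L^2(\bar g)$-orthogonal to $\varphi_X^*\mathfrak k$, so $\Theta=0$. Set $\pi(g')=\xi$.

The estimate in (i) follows from $\sigma(\xi)-g=(\varphi_X^{-1})^*(g'-\bar g)$. The rest of (i) follows from elliptic regularity for $X$ and the differentiability of composition with a loss of derivatives. Equivariance follows from uniqueness. Suppose that $\psi^*\sigma(\xi)=\sigma(\xi')$, with $\xi,\xi'$ small in $C^4$. By Arzel\`a--Ascoli, $\psi$ is $C^{3,\alpha}$-close to an isometry of $g$. Hence $\psi=\iota\circ\varphi_X$, with $\iota$ an isometry and $X\perp\mathfrak k$ small. Then $\Theta(X,\sigma(\xi'))=0=\Theta(0,\sigma(\xi'))$, so $X=0$. This proves (ii), and (iii) follows from uniqueness and (ii).
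\end{proof}

Next we reduce $\cS$ to $V$. This is the Lyapunov--Schmidt method, as used for Einstein metrics in \cite{Koiso} and for gradient inequalities in \cite{Sim,CM}. Let $\Sigma=\cS\circ\sigma-\cS(g)$. Its $L^2$ gradient $\cM$ is an analytic map from a neighbourhood of $0$ in the $C^{2,\alpha}$ completion of $Z$ to the $C^{0,\alpha}$ completion. By \eqref{J} and \eqref{first}, $H=d\cM_0$ is given by
\begin{equation}\label{H}
H(ug+h)=-\tfrac{n-2}{2n}\bigl((n-1)\Delta u+nu\bigr)g+(1-A)h .
\end{equation}
So $H$ has kernel $V$ and is invertible on $V^\perp$. For small $x\in V$ there is therefore a unique small $y(x)\perp V$ with $\cM(x+y(x))\in V$. It depends analytically on $x$, and $y(x)=O(|x|^2)$. We define
\[
\gamma(x)=\sigma(x+y(x)),\qquad F(x)=\cS(\gamma(x))-\cS(g),
\]
and call $F$ the \emph{reduced action}. It is analytic, $\nabla F(x)=\cM(x+y(x))$, and $F(x)=O(|x|^3)$. Repeating the construction in $C^{k,\alpha}$ shows that $\gamma(x)\to g$ in each $C^{k,\alpha}$ as $x\to0$. For $\|\xi\|_{2,\alpha}\le\epsilon$, inspection of \eqref{first} and one integration by parts give
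\begin{equation}\label{Hclose}
\|(d\cM_\xi-H)\eta\|\le C\epsilon\|\eta\|_{H^2},\qquad
|\langle(d\cM_\xi-H)\eta,\zeta\rangle|\le C\epsilon\|\eta\|_{H^1}\|\zeta\|_{H^1}.
\end{equation}

\begin{lem}\label{red}
(i) There is $\theta\in[\frac12,1)$ such that $|\cS(g')-\cS(g)|^\theta\le C\|E(g')\|$ on $B_\epsilon$, for small $\epsilon$.

(ii) If $F$ has a local maximum at $0$, then on $B_\epsilon$, for small $\epsilon$,
\begin{equation}\label{cond}
\cS(g')\le\cS(g)+C\|E(g')\|^2 .
\end{equation}
Conversely, if \eqref{cond} holds on a $C^\infty$ neighbourhood of $g$, then $F$ has a local maximum at $0$.

(iii) If every element of $V$ is tangent to a curve of Einstein metrics, then $F\equiv0$.
\end{lem}
\begin{proof}
Given $g'\in B_\epsilon$, write $\xi=\pi(g')=x+y(x)+\eta$ with $x\in V$ and $\eta\perp V$. By \eqref{Hclose},
\[
\cM(\xi)=\nabla F(x)+H\eta+O(\epsilon\|\eta\|_{H^2})\quad\text{in }L^2 .
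\]
The first two terms on the right are orthogonal, so $|\nabla F(x)|+\|\eta\|_{H^2}\le C\|\cM(\xi)\|\le C\|E(g')\|$. As $\nabla F(x)\perp\eta$, Taylor's formula gives
\begin{equation}\label{compare}
|\cS(g')-\cS(g)-F(x)|\le C\|E(g')\|^2,\qquad|\nabla F(x)|\le C\|E(g')\| .
\end{equation}
This implies \eqref{cond} when $F\le0$. Together with the \L ojasiewicz inequality $|F|^\theta\le C|\nabla F|$, it also implies (i).

For the converse in (ii), note that for $\xi$ small in $C^1$ every tensor $k$ can be written as $d\sigma_\xi(\zeta)+\cL_X\sigma(\xi)$ with $\|\zeta\|\le C\|k\|$. Indeed, this holds at $\xi=0$, and the operator involved depends continuously on $\xi$. Since $d\cS$ annihilates Lie derivatives, we obtain
\begin{equation}\label{Egamma}
\|E(\gamma(x))\|\le C|\nabla F(x)| .
\end{equation}
By approximation, \eqref{cond} applies to $\gamma(x)$ for small $x$, so $F\le C_1|\nabla F|^2$ near $0$. Fix $0<a<1/(4C_1)$, and then $r>0$ so small that $F<ar^2/4$ on $\{|x|\le r\}$. Suppose that $F(x_0)>0$ with $|x_0|\le r/2$. Then $F(x)-a|x-x_0|^2$ has a positive maximum at an interior point $x$ of this ball. There $F(x)>0$ and $|\nabla F(x)|^2=4a^2|x-x_0|^2\le4aF(x)$, a contradiction.

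In (iii), rescale the curve tangent to $x\in V$ to have Einstein constant $1$. Then \eqref{compare} gives $\nabla F(tx+o(t))=0$. So the gradient of the lowest-order homogeneous part of $F$ vanishes identically, and $F\equiv0$.
\end{proof}

By \cite[Theorem C]{BWZ}, $g$ locally maximises the Yamabe functional if and only if it locally maximises the volume-normalised total scalar curvature among metrics of constant scalar curvature. After rescaling, this says that $g$ locally maximises $\cS=2\Vol$ among metrics with $R=n$.

\begin{lem}\label{yam}
The metric $g$ locally maximises the Yamabe functional if and only if $L\ge2$ on $\TT$ and $F$ has a local maximum at $0$.
\end{lem}
\begin{proof}
By \eqref{first}, $\sigma(\xi)$ has $R=n$ exactly when $\langle\cM(\xi),wg\rangle=0$ for all functions $w$. In particular, $\gamma(x)$ has $R=n$. By \eqref{H}, the solutions $\xi=ug+h$ of this equation form a graph $u=u(h)=O(\|h\|_{2,\alpha}^2)$, on which $\Sigma$ has Hessian $1-A$ at $0$. This proves necessity.

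Conversely, let $\xi=x+y(x)+\eta$ be a solution of size at most $\epsilon$, where $\eta=u'g+h'\perp V$. Subtracting the equations for $\xi$ and $x+y(x)$, and using \eqref{Hclose}, we get $\|u'\|_{H^1}\le C\epsilon\|h'\|_{H^1}$. Hence
\[
\Sigma(\xi)-F(x)\le\tfrac12\langle(1-A)h',h'\rangle+C\epsilon\|h'\|_{H^1}^2\le0 .\qedhere
\]
\end{proof}

\section{Stability and Convergence of the Ricci Iteration}
We call $g$ \emph{stable} if for each $C^\infty$ neighbourhood $\cU$ of $g$ there is a $C^\infty$ neighbourhood $\mathcal V$ of $g$ with the following property: every $T\in\mathcal V$ has a positive multiple which starts a Ricci iteration contained in $\cU$. We call $g$ \emph{stable up to diffeomorphisms} if each term is only required to be isometric to a metric in $\cU$. Neither definition asks for convergence.

\begin{thm}\label{main}
Let $(M,g)$ be a closed connected Einstein manifold of dimension $n\ge3$ with $\Ric(g)=g$, other than the round sphere. Suppose that $-2$ is not an eigenvalue of $L$ on $\TT$. Then $g$ is stable if and only if the following conditions hold:

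(a) The operator $L$ has no eigenvalue in $(-2,2)$ on $\TT$.

(b) $\lambda_1>2$.

(c) The reduced action $F$ has a local maximum at $0$.

\noindent If $\lambda_1\ne2$, these conditions are also equivalent to stability up to diffeomorphisms. When they hold, there is $\epsilon_0>0$ such that for all $T\in B_{\epsilon_0}$ and $k\ge2$:

(i) There are $c>0$ and a Ricci iteration with $g_1=cT$.

(ii) If $T\in C^{k,\alpha}$, then $g_i$ converges in $C^{k,\alpha}$ to an Einstein metric. In particular, the convergence is smooth if $T$ is smooth.

(iii) $\sup_i\|g_i-g\|_{k,\alpha}\to0$ as $\|T-g\|_{k,\alpha}\to0$.
\end{thm}

Lemma \ref{yam} turns this into the following statement.

\begin{cor}\label{corY}
If $\lambda_1>2$ and $g$ locally maximises the Yamabe functional, then $g$ is stable and (i)--(iii) hold. If $L>-2$ on $\TT$, these two conditions are also necessary for stability.
\end{cor}

\begin{rem}
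The hypotheses of \cite{BH} amount to (a), (b), the absence of the eigenvalue $-2$, and $V=0$. We prove that (a) and (b) are necessary whether or not $-2$ is an eigenvalue. Eigenvalues below $-2$ do not obstruct stability here, although they do for the Ricci flow. Very negative eigenvalues occur for B\"ohm's metrics \cite{GHP}, but we do not know whether they can occur together with (a)--(c).
\end{rem}

The proof has five parts. Subsection \ref{inv} constructs one step of the iteration. Subsection \ref{incr} shows that the increments evolve almost linearly, and Subsection \ref{lyap} uses this to bound the length of an iteration. Subsection \ref{obst} proves that (a) and (b) are necessary. Subsection \ref{concl} treats (c) and the convergence.

\subsection{Inverting the Ricci Curvature}\label{inv}
The following lemma uses DeTurck's gauge term, as in \cite{Ham,DeT,Delay}.

\begin{lem}\label{inverse}
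Suppose that $\ker L=\R g$. For $T$ near $g$ in $C^{2,\alpha}$, the equations
\[
\Ric(g')=cT,\qquad\langle g'-g,g\rangle=0
\]
have a unique solution $(g',c)=(\Psi(T),c(T))$ near $(g,1)$ in $C^{2,\alpha}\times\R$, and it depends smoothly on $T$. If $T\in C^{k,\alpha}$, then $\Psi(T)\in C^{k,\alpha}$, and $\Psi$ is continuous at $g$ in $C^{k,\alpha}$.
\end{lem}
\begin{proof}
Define a $1$-form $W$ by $T(W^\sharp,\cdot)=\beta_{g'}T$, where $\sharp$ refers to $g'$, and consider
\begin{equation}\label{DT}
\Ric(g')-\delta^*_{g'}W-cT=0 .
\end{equation}
Every solution of $\Ric(g')=cT$ has $W=0$, so it solves \eqref{DT}. The left side of \eqref{DT} is a smooth map of $(g',c,T)\in C^{k,\alpha}\times\R\times C^{k,\alpha}$ into $C^{k-2,\alpha}$. Since $\beta_{g'}g'=0$, its derivative in $(g',c)$ at $(g,1,g)$ is $(h,\dot c)\mapsto Ah-\dot cg$. This is an isomorphism on $g^\perp\times\R$, so the Implicit Function Theorem applies for each $k$. Equation \eqref{DT} is quasilinear and elliptic in $g'$, which gives the regularity statement.

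It remains to show that $W=0$. Pair \eqref{DT} with $G_{g'}\delta_{g'}^*W$ and integrate with respect to $g'$. The Bianchi identity, which holds weakly for $C^2$ metrics, and the Bochner formula give
\[
\int_M\Bigl(\tfrac12|\nabla W|^2-\tfrac12\Ric(g')(W^\sharp,W^\sharp)+cT(W^\sharp,W^\sharp)\Bigr)d\mu_{g'}=0 .
\]
Both $\Ric(g')$ and $cT$ are close to $g$, so $W=0$.
\end{proof}

Given $T$ near $g$, we set
\begin{equation}\label{construct}
g_1=c(T)T,\qquad g_{i+1}=c(\Psi(g_i))\Psi(g_i).
\end{equation}
Uniqueness gives $c(g_i)=1$. Thus \eqref{RI} holds, and $\|g_{i+1}-g\|_{2,\alpha}\le C\|g_i-g\|_{2,\alpha}$, for as long as the terms stay near $g$.

\subsection{The Increments of an Iteration}\label{incr}
For any Ricci iteration, write
\[
D_i=g_{i+1}-g_i=E(g_{i+1}),\qquad d_i=\|D_i\| .
\]
We have $\Ric(g_{i+2})-\Ric(g_{i+1})=D_i$, and $\beta_{g_{i+2}}D_{i+1}=0$ by \eqref{first}. Therefore
\begin{equation}\label{Q}
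Q_iD_{i+1}=D_i,\qquad\text{where}\quad Q_i=\int_0^1d\Ric_{g_{i+1}+tD_{i+1}}\,dt+\delta^*_{g_{i+2}}\beta_{g_{i+2}} .
\end{equation}
The coefficient of $\nabla^j$ in the second-order operator $Q_i$ is a smooth function of the $(2-j)$-jets of $g_{i+1}$ and $g_{i+2}$, and is affine in their second derivatives. If both metrics lie in $B_\epsilon$, the coefficients of $Q_i-A$ are $O(\epsilon)$ in $C^{0,\alpha}$. When $\ker L=\R g$, we let $A^{-1}$ denote the inverse of $A$ on $g^\perp$, extended by $A^{-1}g=0$.

\begin{lem}\label{step}
Suppose that $\ker L=\R g$, that $\epsilon$ is small, and that $g_i,\dots,g_{i+3}\in B_\epsilon$. Then
\[
|\langle D_i,g\rangle|+\|D_{i+1}-A^{-1}D_i\|_{H^2}\le C\epsilon d_i,\qquad
\|D_{i+1}\|_{2,\alpha}\le\tfrac12\|D_i\|_{2,\alpha}+Cd_i .
\]
\end{lem}
\begin{proof}
Choose $s=1+O(\epsilon)$ so that $\tilde D=sg_{i+2}-g_{i+1}$ is orthogonal to $g$. As $\Ric$ is scale invariant, \eqref{Q} holds with $sg_{i+2}$ in place of $g_{i+2}$. Hence $\|A\tilde D-D_i\|\le C\epsilon\|\tilde D\|_{H^2}$. It follows that $\|\tilde D\|_{H^2}\le Cd_i$, and then that
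\[
|\langle D_i,g\rangle|+\|\tilde D-A^{-1}D_i\|_{H^2}\le C\epsilon d_i .
\]
The same argument at the next index gives $|\langle D_{i+1},g\rangle|\le C\epsilon d_{i+1}$. Since $D_{i+1}=\tilde D+(1-s)g_{i+2}$, we get $|1-s|\le C\epsilon(d_i+|1-s|)$, and so $|1-s|\le C\epsilon d_i$. This proves the first estimate. The Schauder estimate for \eqref{Q} gives $\|D_{i+1}\|_{2,\alpha}\le C(\|D_i\|_{0,\alpha}+d_{i+1})$, and the second estimate follows by interpolation.
\end{proof}

\begin{lem}\label{higher}
Suppose that $\epsilon$ is small, and that a Ricci iteration of $C^{k,\alpha}$ metrics in $B_\epsilon$ has $\sum\|D_i\|_{2,\alpha}<\infty$. Then $\sum\|D_i\|_{k,\alpha}<\infty$. The latter sum tends to $0$ when the former sum, $\|g_1-g\|_{k,\alpha}$ and $\|g_2-g\|_{k,\alpha}$ all tend to $0$.
\end{lem}
\begin{proof}
We use induction on $k$. Let $k\ge3$, $a_i=\|g_i-g\|_{k,\alpha}$ and $b_i=\|D_i\|_{k-1,\alpha}+\|D_{i+1}\|_{k-1,\alpha}$. By the inductive hypothesis, $\sum b_i<\infty$ and the $g_i$ are bounded in $C^{k-1,\alpha}$. The Schauder estimate for \eqref{Q} and the form of the coefficients give
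\[
\|D_{i+1}\|_{k,\alpha}\le Cb_i(1+a_{i+1}+a_{i+2}).
\]
Once $Cb_i\le\frac12$, this implies $\|D_{i+1}\|_{k,\alpha}\le4Cb_i(1+a_{i+1})$, and hence $1+a_{i+2}\le(1+4Cb_i)(1+a_{i+1})$. So $a_i$ is bounded, and both claims follow.
\end{proof}

\subsection{A Lyapunov Function}\label{lyap}
In this subsection we assume (a), (b), and that $-2$ is not an eigenvalue of $L$. Then $\ker L=\R g$, the operator $A^{-1}$ is the identity on $V$, and it has norm $\kappa<1$ on $V^\perp$. Let $P$ be the orthogonal projection onto $V^\perp$. For a constant $K$ to be chosen, put
\[
\cG_i=\cS(g_{i+1})-\cS(g)-K\|PD_i\|^2 .
\]
With $\theta$ as in Lemma \ref{red}, let $\phi(t)=\operatorname{sign}(t)|t|^{1-\theta}$.

\begin{lem}\label{length}
There is $K>0$ such that, if $\epsilon$ is small and $g_j,\dots,g_{l+2}\in B_\epsilon$, then
\begin{equation}\label{mono}
d_{i+1}\le(1+C\epsilon)d_i,\qquad\cG_{i+1}-\cG_i\ge\tfrac12d_i^2\qquad(j\le i<l),
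\end{equation}
and $|\cG_i|^\theta\le Cd_i$ for $j\le i\le l$. Moreover,
\begin{equation}\label{len}
\sum_{i=j}^{l}\|D_i\|_{2,\alpha}\le2\|D_j\|_{2,\alpha}+C\bigl(\phi(\cG_l)-\phi(\cG_j)\bigr).
\end{equation}
\end{lem}
\begin{proof}
The bound on $d_{i+1}$ follows from Lemma \ref{step}, and the bound on $|\cG_i|$ follows from Lemma \ref{red}(i). Along the segment from $g_{i+1}$ to $g_{i+2}$, the operator $d\Ric$ differs from $J$ by $O(\epsilon)$ as a map $H^2\to L^2$. As $\|D_{i+1}\|_{H^2}\le Cd_i$, we have
\[
E(g_{i+1}+tD_{i+1})=(1-t)D_i+tD_{i+1}+O(\epsilon d_i)\quad\text{in }L^2 .
\]
Integrating \eqref{first} along the segment, and using Lemma \ref{step}, we find
\[
\cS(g_{i+2})-\cS(g_{i+1})=\tfrac12\langle G(D_i+A^{-1}D_i),A^{-1}D_i\rangle+O(\epsilon d_i^2).
\]
Both $G$ and $A^{-1}$ are self-adjoint and equal to the identity on $V$. So the right side is at least
\[
\|(1-P)D_i\|^2-C_0\|PD_i\|^2-C\epsilon d_i^2 .
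\]
Lemma \ref{step} also gives $\|PD_{i+1}\|^2\le\kappa^2\|PD_i\|^2+C\epsilon d_i^2$. Taking $K=(C_0+1)/(1-\kappa^2)$, we obtain $\cG_{i+1}-\cG_i\ge(1-C\epsilon)d_i^2$, which proves \eqref{mono}.

On the interval $[\cG_i,\cG_{i+1}]$ we have $|t|^\theta\le Cd_i$, so $\phi'\ge1/(Cd_i)$ there. Hence $d_i\le C(\phi(\cG_{i+1})-\phi(\cG_i))$. Summing this together with the second estimate of Lemma \ref{step} gives \eqref{len}.
\end{proof}

\subsection{Obstructions to Stability}\label{obst}
We now drop the assumptions of Subsection \ref{lyap} and work modulo diffeomorphisms and scaling. Let $Z_0=Z\cap g^\perp$. Define $\pi_0(g')\in Z_0$ by requiring $\sigma(\pi_0(g'))$ to be a multiple of $\sigma(\pi(g'))$, and put
\[
\cR(\xi)=\pi_0\bigl(\Ric(\sigma(\xi))\bigr),\qquad\xi\in Z_0 .
\]
By \eqref{J} and Lemma \ref{slice}, $d\cR_0=A$. Let $\|\xi\|_*=\|(C+L)^4\xi\|$, with $C$ large. This norm is equivalent to the $H^8$ norm, and the eigenspaces of $L$ are orthogonal for it. By Lemma \ref{slice}(i), there is $m\ge8$ such that
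\begin{equation}\label{taylor}
\|\cR(\xi+\zeta)-\cR(\xi)-A\zeta\|_*\le C\|\zeta\|_{C^m}\bigl(\|\xi\|_{C^m}+\|\zeta\|_{C^m}\bigr)
\end{equation}
near $0$. By interpolation, $\|\zeta\|_{C^m}\le C\|\zeta\|_*^{7/8}$ on a $C^\infty$ neighbourhood of $0$.

Let $\cU$ be a small $C^\infty$ neighbourhood of $g$. Consider a Ricci iteration whose terms are isometric to metrics in $\cU$, and whose first term is a multiple of $\sigma(\xi_1)$, with $\xi_1\in Z_0$ small. By Lemma \ref{slice}(ii), we can successively choose $\xi_i\in Z_0$ so that $g_i$ is isometric to a multiple of $\sigma(\xi_i)$ and $\xi_i=\cR(\xi_{i+1})$. Shrinking $\cU$ makes all the $\xi_i$ small in any given $C^k$ norm, and
\begin{equation}\label{rec}
\|\xi_i-A\xi_{i+1}\|_*\le C\|\xi_{i+1}\|_{C^m}^2\le C\|\xi_{i+1}\|_*^{7/4}.
\end{equation}

\begin{lem}\label{unst}
If (a) fails or $\lambda_1<2$, then $g$ is not stable up to diffeomorphisms.
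\end{lem}
\begin{proof}
In either case $A$ has eigenvalues in $(-1,1)$ on $Z_0$. Let $\kappa<1$ bound their moduli. Write $\xi=\xi'+\xi''$, where $\xi'$ is the component in the corresponding eigenspaces, and fix $\omega>0$ with $\kappa+4\omega<1$. For small $\cU$, \eqref{rec} gives
\[
\|\xi_i'\|_*\le\kappa\|\xi_{i+1}'\|_*+\omega\|\xi_{i+1}\|_*,\qquad
\|\xi_{i+1}''\|_*\le\|\xi_i''\|_*+\omega\|\xi_{i+1}\|_* .
\]
Hence the inequality $\|\xi_i''\|_*\le\|\xi_i'\|_*$ passes from $i$ to $i+1$, and it implies $\|\xi_i'\|_*\le(\kappa+2\omega)\|\xi_{i+1}'\|_*$. If $\xi_1=\xi_1'\ne0$, then $\xi_i$ is unbounded, however small $\xi_1$ is. So no such iteration exists.
\end{proof}

Suppose next that (a) holds and $\lambda_1=2$. All eigenvalues of $A$ on $Z_0$ then have modulus at least $1$. Let $V_c\subset Z_0$ be the sum of the eigenspaces for $\pm1$. Write $\xi_i=x_i+y_i$, with $x_i\in V_c$ and $y_i\perp V_c$, and put $|x|=\|x\|_*$ on $V_c$.

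\begin{lem}\label{centre}
If $\cU$ is small and $\xi_1\in V_c$, then for all $i$,
\[
\|y_i\|_*\le C|x_i|^2,\qquad\|y_i\|_{C^m}\le C|x_i|^{7/4},\qquad\bigl||x_{i+1}|-|x_i|\bigr|\le C|x_i|^2 .
\]
\end{lem}
\begin{proof}
By \eqref{rec}, $\|\xi_{i+1}\|_*\le C\|\xi_i\|_*$, and so
\begin{equation}\label{fwd}
\|\xi_{i+1}-A^{-1}\xi_i\|_*\le C\|\xi_{i+1}\|_{C^m}^2\le C\|\xi_i\|_*^{7/4}.
\end{equation}
Let $\kappa<1$ be the norm of $A^{-1}$ on $V_c^\perp$. Assume that $\|y_i\|_*\le C_1|x_i|^2$, where $\cU$ is so small that $C_1|x_i|^{1/4}\le1$. Then \eqref{fwd} gives $\|y_{i+1}\|_*\le C|x_i|^{7/4}$, and interpolation gives $\|\xi_{i+1}\|_{C^m}\le C|x_i|$. So the left side of \eqref{fwd} is in fact at most $C_2|x_i|^2$, with $C_2$ independent of $C_1$. This gives the third estimate, and also $\|y_{i+1}\|_*\le(\kappa C_1+C_2)|x_i|^2$. With $C_1=2C_2/(1-\kappa)$ and $\cU$ small, the last quantity is at most $C_1|x_{i+1}|^2$. The first estimate follows by induction, and the second by interpolation.
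\end{proof}

If $\Delta v=-2v$, then \eqref{J} shows that $vg$ and $\nabla^2v$ span a Jordan block of $J$. This makes the iteration drift in the direction of the diffeomorphism orbit.

\begin{lem}\label{drift}
If $\lambda_1=2$, then $g$ is not stable.
\end{lem}
\begin{proof}
By Lemma \ref{unst}, we may assume (a). Fix $\cU$ as in Lemma \ref{centre}, and $v\ne0$ with $\Delta v=-2v$. For small $t>0$, consider an iteration contained in $\cU$ with $\xi_1=tvg$. Extend it backwards by $g_{i}=\Ric(g_{i+1})$ for $i=0,-1,-2$. By Lemma \ref{centre}, there is $\rho_0>0$, independent of $t$, such that $|x_i|\le2|x_1|$ for $i\le\rho_0/t$.

With powers denoting composition, we have
\[
D_{i+2}-D_i=\mathcal N(g_{i+4}),\qquad\mathcal N=\Ric-\Ric^2-\Ric^3+\Ric^4 .
\]
The operator $\mathcal N$ has order $8$, is scale invariant, commutes with diffeomorphisms, and vanishes at $g$. Its linearisation $J(1+J)(1-J)^2$ vanishes on $V_c$, by \eqref{J}. Lemma \ref{centre} therefore gives $\|\mathcal N(\sigma(\xi_i))\|\le C|x_i|^2$. The $L^2$ norms of the metrics in $\cU$ are uniformly equivalent, so
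\[
\|D_{i+2}-D_i\|\le Ct^2\qquad(-2\le i\le\rho_0/t-4).
\]
By \eqref{J}, both $D_{-2}$ and $D_{-1}$ equal $\frac{n-2}{2}t\nabla^2v+O(t^2)$. Summing twice, we find for $l\le\rho_0/t-4$ that
\[
\|g_{l+1}-g_1\|\ge\tfrac{n-2}{2}\,lt\,\|\nabla^2v\|-Cl^2t^2 .
\]
Take $l=\lfloor\rho/t\rfloor$, with $\rho>0$ small and fixed. The right side is then bounded below by a positive constant independent of $t$. So these iterations cannot stay in a neighbourhood whose $L^2$ diameter is less than this constant.
\end{proof}

\subsection{Convergence of the Iteration}\label{concl}
\begin{proof}[Proof of Theorem \ref{main}]
Assume (a)--(c). By Lemma \ref{red}(ii), there is $K_1$ such that $\cG_i\le K_1d_i^2$ whenever $g_{i+1}\in B_\epsilon$ and $\epsilon$ is small. Fix an integer $q\ge4K_1$. Then fix $\epsilon$ so small that the constant in \eqref{mono} satisfies $(1+C\epsilon)^{2q}\le2$. Finally, choose $\epsilon'<\epsilon$ so that any term of \eqref{construct} in $B_{\epsilon'}$ is followed by $q+2$ terms in $B_\epsilon$. If $g_1,\dots,g_l\in B_{\epsilon'}$, then \eqref{mono} gives
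\[
\cG_l\le\cG_{l+q}-\frac12\sum_{i=l}^{l+q-1}d_i^2\le\Bigl(K_1-\frac q4\Bigr)d_{l+q}^2\le0 .
\]
Hence \eqref{len} yields
\[
\sum_{i=1}^l\|D_i\|_{2,\alpha}\le2\|D_1\|_{2,\alpha}+Cd_1^{(1-\theta)/\theta}.
\]
The right side does not depend on $l$, and it tends to $0$ with $\|T-g\|_{2,\alpha}$. So if $\epsilon_0$ is small, then $g_{l+1}\in B_{\epsilon'}$. By induction, the iteration exists for all $i$ and has finite length in $C^{2,\alpha}$. Its limit satisfies $\Ric(g_\infty)=g_\infty$. Lemmas \ref{inverse} and \ref{higher} now give (i)--(iii), and (iii) implies that $g$ is stable.

Conversely, suppose that $g$ is stable, or that $\lambda_1\ne2$ and $g$ is stable up to diffeomorphisms. Lemmas \ref{unst} and \ref{drift} give (a) and (b), so Lemma \ref{length} applies for some fixed $\epsilon$. Let $\eta\ll\epsilon$. Choose $\cU$ so small that, for $g'\in\cU$, the tensor $E(g')$ has $C^3$ norm at most $\eta$ with respect to the metric $\Ric(g')$. For $T$ in a small $C^\infty$ neighbourhood of $g$, there is an iteration with $g_1=cT$ whose terms are isometric to metrics in $\cU$. Comparing volumes shows that $c$ is close to $1$. We may therefore assume that $g_1$ and $g_0=\Ric(g_1)$ lie in $B_{\epsilon/4}$.

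The condition defining $\cU$ is invariant under diffeomorphisms, so $\|D_i\|_{2,\alpha}\le C\eta$ whenever $g_i\in B_\epsilon$. If $g_0,\dots,g_l\in B_{\epsilon/2}$, then the next two terms lie in $B_\epsilon$, and \eqref{len} bounds $\sum_{i=0}^l\|D_i\|_{2,\alpha}$ by $C\eta^{(1-\theta)/\theta}<\epsilon/4$. Thus the whole iteration lies in $B_{\epsilon/2}$, and $d_i\to0$. Consequently $\cG_i$ increases to $0$. In particular $\cG_0\le0$, so
\[
\cS(cT)\le\cS(g)+K\|E(cT)\|^2 .
\]
Now $D_0=E(cT)=E(T)+(c-1)T$, and $|\langle D_0,g\rangle|\le C\epsilon d_0$ by Lemma \ref{step}. Hence $|c-1|\le C\|E(T)\|$, and \eqref{first} gives $|\cS(cT)-\cS(T)|\le C\|E(T)\|^2$. So \eqref{cond} holds for $T$, and Lemma \ref{red}(ii) gives (c).
\end{proof}

\section{K\"ahler--Einstein Metrics with Holomorphic Vector Fields}
We recall two facts about a K\"ahler--Einstein metric with $\Ric(g)=g$; see \cite{Koiso} and \cite[Chapters 11 and 12]{Besse}.
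\begin{enumerate}
\item[(K1)] On $1$-forms $\Delta_H\ge2$, with equality exactly on the duals of real holomorphic vector fields. In particular $\lambda_1\ge2$, with equality if and only if there is a nonzero holomorphic vector field.
\item[(K2)] The operator $L$ preserves the Hermitian and the anti-Hermitian tensors. On the former it corresponds to $\Delta_H$ on $(1,1)$-forms. On the latter, $L-2$ corresponds to twice the $\bar\partial$-Laplacian on $T^{1,0}$-valued $(0,1)$-forms. In particular $L\ge0$.
\end{enumerate}
By Lemma \ref{drift}, a metric with $\lambda_1=2$ is never stable. The drift found there does not change the isometry class to first order, so it does not rule out stability up to diffeomorphisms. To do that we use the cubic condition that Kr\"oncke found for the Ricci flow \cite{Kro20}; see also \cite{KS}.

\begin{thm}\label{KE}
Let $g$ be a K\"ahler--Einstein metric with $\Ric(g)=g$ on a closed connected manifold of real dimension $n\ge4$. If there is a function $v$ with $\Delta v=-2v$ and $\int_Mv^3\,d\mu\ne0$, then $g$ is not stable up to diffeomorphisms.
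\end{thm}

By Lemma \ref{unst}, we may assume (a). Since $L\ge0$, the space $V_c$ consists of the tensors $z=wg+h$ with $\Delta w=-2w$ and $h\in V$. For such $z$, the tensor $\tilde z=z+\nabla^2w$ is divergence-free, is orthogonal to $g$, and satisfies $L\tilde z=2\tilde z$. The formula $(x,z)=\langle x,\tilde z\rangle$ defines an isometry-invariant inner product on $V_c$, because $\tr\tilde z=(n-2)w$. In this section, norms and gradients on $V_c$ refer to this product. For any tensor $e$, the $V_c$-component $e_c$ of $d\pi_0(e)$ is determined by $(e_c,z)=\langle e,\tilde z\rangle$.

We need the following properties of Perelman's entropy $\nu$; see \cite{CHI} and \cite[Sections 3 and 4]{Kro15}. Near $g$, the entropy and its minimising pair $(f,\tau)$ depend analytically on the metric $g'$. At $g$, the function $f$ is constant and $\tau=\frac12$. With all quantities referring to $g'$,
\[
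d\nu_{g'}(e)=-\tau\int_M\langle N,e\rangle\,(4\pi\tau)^{-n/2}e^{-f}d\mu,\qquad N=\Ric+\nabla^2f-\frac{g'}{2\tau}.
\]
The linearisation of $N$ at $g$ vanishes on $\im\delta^*$, and equals $A-1$ on the divergence-free tensors orthogonal to $g$. Hence $N(\sigma(x))=O(|x|^2)$ for $x\in V_c$. Let $p$ be $2\Vol(g)$ times the cubic part of $x\mapsto\nu(\sigma(x))$ on $V_c$. By \cite[Proposition 9.1]{Kro20}, $p(vg)$ is a nonzero multiple of $\int v^3$. So $p$ is a nonzero isometry-invariant cubic form.

\begin{lem}\label{quad}
For small $x\in V_c$, the $V_c$-component of $\cR(x)$ equals $x-\nabla p(x)+O(|x|^3)$, up to an isometry of $g$.
\end{lem}
\begin{proof}
Let $x=ug+h$ and $g'=\sigma(x)$, and put $Y=\tau\nabla f$. Since $N=O(|x|^2)$, \eqref{J} gives $Y=Y_1+O(|x|^2)$ with $Y_1=\frac{n-2}{4}\nabla u$. By the definition of $N$, we have $2\tau\Ric(g')=g'-\cL_Yg'+2\tau N$. Pulling back by the time-one flow $\varphi$ of $Y$, we obtain
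\[
2\tau\,\varphi^*\Ric(g')=\sigma(x)+N-\tfrac12\cL_{Y_1}^2g+O(|x|^3)
\]
in every $C^k$ norm. The first variation formula and the diffeomorphism invariance of $\nu$ give
\[
\langle N,\tilde z\rangle=-dp_x(z)+O(|x|^3|z|)\qquad(z\in V_c).
\]
By Lemma \ref{slice}, it now suffices to show that $\langle\cL_{Y_1}^2g,\tilde z\rangle=0$.

By (K1), $Y_1$ is real holomorphic, so $\cL_{Y_1}$ commutes with $dd^c$. The Lie derivative of the K\"ahler form along $Y_1$ is a multiple of $dd^cu$, so its second Lie derivative is a multiple of $dd^c(Y_1u)$. Thus $\cL_{Y_1}^2g$ is the Hermitian part of a Hessian. It is therefore enough to show that the Hermitian part of $\tilde z$ is divergence-free, or equivalently that the anti-Hermitian part $\tilde z_a$ is. By (K2), $L\tilde z_a=2\tilde z_a$, so $\omega=\delta\tilde z_a$ satisfies $\Delta_H\omega=2\omega$. By (K1), $\delta^*\omega$ is Hermitian. Hence $\|\omega\|^2=\langle\tilde z_a,\delta^*\omega\rangle=0$.
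\end{proof}

\begin{proof}[Proof of Theorem \ref{KE}]
Consider an iteration as in Lemma \ref{centre}. That lemma, \eqref{taylor} and Lemma \ref{quad} show that, up to an isometry of $g$,
\[
x_{i+1}=x_i+\nabla p(x_i)+O(|x_i|^{11/4}).
\]
Write $x_i=r_ie_i$ with $|e_i|=1$, and let $\nabla^S$ be the gradient on the unit sphere of $V_c$. Then
\[
r_{i+1}=r_i+3p(e_i)r_i^2+O(r_i^{11/4}),\qquad
p(e_{i+1})=p(e_i)+r_i|\nabla^Sp(e_i)|^2+O(r_i^{7/4}).
\]
Since $p$ is odd and nonzero, its restriction to the sphere has a regular value $b$ with $0<b<\max p$. For small $\cU$, the condition $p(e_i)\ge b$ passes from $i$ to $i+1$. Indeed, near the level $b$ the second formula shows that $p(e_i)$ increases, and elsewhere it changes only by $O(r_i)$. So if $p(e_1)\ge b$ and $r_1>0$, then $r_{i+1}\ge r_i+br_i^2$ for all $i$. This makes $r_i$ unbounded, however small $r_1$ is, which is a contradiction.
\end{proof}

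\section{Examples}
\subsection{Round Spheres}\label{spheres}
Conclusions (i)--(iii) of Theorem \ref{main} also hold on $\mathbb S^n$, for every $n\ge3$. The eigenvalues of $L$ that are at most $2$ are $0$ and $\frac n{n-1}$. Their eigentensors are $g$ and $vg$, where $v$ is a first spherical harmonic. So Subsections \ref{inv} and \ref{incr} apply unchanged. The tensor $G\delta^*dv$ is a nonzero multiple of $vg$, so pairing $\beta_{g_{i+1}}D_i=0$ with $dv$ gives $|\langle D_i,vg\rangle|\le C\epsilon d_i\|v\|$. Lemma \ref{step} then yields $d_{i+1}\le\kappa d_i$ for some $\kappa<1$, and hence $\sum\|D_i\|_{2,\alpha}\le C\|D_1\|_{2,\alpha}$. The proof ends as in Subsection \ref{concl}.

\subsection{Complex Projective Space and Other Symmetric Spaces}
On $\CP^m$ with the Fubini--Study metric, $v=|z_0|^2/|z|^2-\frac1{m+1}$ satisfies $\Delta v=-2v$. The mean of $v^3$ is
\[
\frac{2m(m-1)}{(m+1)^3(m+2)(m+3)} .
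\]
By Theorem \ref{KE}, $\CP^m$ is not stable up to diffeomorphisms when $m\ge2$. The gauge-fixed map of \cite{BH} improves regularity, and its orbits are Ricci iterations up to scaling and diffeomorphisms. That map is therefore unstable as well, as conjectured in \cite[Section 5.2]{BH}. Theorem \ref{KE} also applies to the Grassmannians of $k$-planes in $\mathbb C^m$ with $m\ne2k$, for which suitable functions $v$ are found in \cite{HMW}.

Corollary \ref{corY} is a complete criterion for K\"ahler--Einstein metrics, by (K2). It is also complete in nonnegative sectional curvature, where the curvature term of $L$ is nonnegative, and so for all symmetric spaces of compact type. For instance, no Hermitian symmetric space of compact type with $n\ge4$ is stable, because $\lambda_1=2$. The space $\mathbb{HP}^m$ with $m\ge2$ has $\lambda_1=\frac{2(m+1)}{m+2}<2$, so it is not stable even up to diffeomorphisms.

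\subsection{A Stable Metric with Moduli}
We finish with a stable metric for which $V\ne0$. Let $X$ be the del Pezzo surface of degree two given by
\[
w^2+z_0^4+z_1^4+z_2^4=0\quad\text{in }\mathbb P(1,1,1,2).
\]
It has no holomorphic vector fields, and it carries a K\"ahler--Einstein metric \cite{Tian}, which is unique \cite{BM}. So the commuting involutions $\iota:w\mapsto-w$ and $\chi$, complex conjugation, are isometries. The involution $\chi$ has no fixed points.

By (K1), all eigenvalues of $\Delta_H$ on $1$-forms of $X$ exceed $2$. The same is then true of the nonzero eigenvalues on functions and on $2$-forms, since $\delta$ and $\delta*$ cannot both annihilate a non-harmonic $2$-form. By (K2), the only eigenvalues of $L$ on $X$ that are at most $2$ are $0$ and $2$. Their eigenspaces are $H^{1,1}(X,\R)$ and $H^1(X,T^{1,0})\cong\mathbb C^6$. Since $X/\iota=\CP^2$, the $\iota$-invariant part of the first space is spanned by the metric. Every small deformation of $X$ is again a double plane, so $\iota$ acts trivially on the second space, while $\chi$ acts on it antilinearly. The complex deformations of $X$ are unobstructed and there are no holomorphic vector fields. By \cite{Koiso}, every element of the second space is therefore tangent to a curve of Einstein metrics.

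We would like to divide by $\iota$, but it has fixed points, so we pass to a product. Let
\[
\Gamma=\langle r,a\mid r^{16}=a^4=1,\ ara^{-1}=r^5\rangle,\qquad\Gamma_1=\langle r^8,a\rangle\cong\mathbb Z_2\times\mathbb Z_4 .
\]
Then $\Gamma$ has order $64$ and $\Gamma_1$ has index $8$. Define a homomorphism $\psi:\Gamma_1\to\langle\chi,\iota\rangle$ by $\psi(r^8)=\chi$ and $\psi(a)=\iota$. The group $\Gamma$ acts isometrically, by right translation, on
\[
\{\,p:\Gamma\to X\ :\ p(s_1s)=\psi(s_1)p(s)\text{ for all }s_1\in\Gamma_1,\ s\in\Gamma\,\}\cong X^8 .
\]
The involutions of $\Gamma$ are $r^8$, $a^2$ and $r^8a^2=ra^2r^{-1}$. Each is conjugate to an element $s\in\Gamma_1$ with $\psi(s)=\chi$. A fixed point $p$ of such an $s$ would satisfy $p(1)=\chi p(1)$, which is impossible. As $\Gamma$ is a $2$-group, the action is free, and $M=X^8/\Gamma$ is a closed Einstein manifold of dimension $32$.

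By separation of variables, $\lambda_1(X^8)>2$, and the eigentensors of $L$ on $X^8$ with eigenvalue at most $2$ are sums of such eigentensors on the individual factors. The $\Gamma$-invariant ones correspond to the eigentensors on $X$ that are invariant under $\iota$ and $\chi$. On $M$ we therefore have $\ker L=\R g$, $L\ge2$ on $\TT$, $\lambda_1>2$ and $\dim V=6$. Lemma \ref{red}(iii) shows that the reduced action of $X^8$ vanishes. Its construction is $\Gamma$-equivariant, so $F\equiv0$ on $M$ too.

By Theorem \ref{main}, $M$ is stable, and every nearby metric can be rescaled to start a convergent Ricci iteration. The hypotheses of \cite{BH} fail here, and the limit need not be isometric to $g$. Indeed, by \eqref{Egamma} and Lemma \ref{slice}(ii), the metrics $\gamma(x)$ with small $x\ne0$ are fixed points that are not isometric to $g$.

\end{document}
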